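\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}

\title{A Short Primal Proof of Cheeger's Inequality\\ for Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kwok, Lau and Tung proved that the weighted vertex expansion $\psi$ of a graph of maximum degree $d$ determines the best spectral gap $\lambda_2^*$ of a reversible Markov chain on its edges, in the sense that $\psi^2/\log d \lesssim \lambda_2^* \lesssim \psi$. Earlier proofs pass to a dual semidefinite program, reduce its dimension, and round it to a cut.

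We give a short proof that works with the Markov chains themselves. Hall's theorem supplies a good chain for each set containing at most half of the mass. One averaging formula merges these chains at a cost of $O(\log d)$, and the minimax theorem finishes the proof. The argument applies to every stationary distribution and gives explicit constants.
\end{abstract}

\section{Introduction}

How fast can a random walk on a given graph converge to a given distribution, if we may choose its transition probabilities? Boyd, Diaconis and Xiao~\cite{BDX04} posed this as the problem of maximizing a spectral gap. Throughout, $G=(V,E)$ is a finite simple undirected graph with maximum degree $d\ge 1$, and $\pi$ is a positive probability distribution on $V$.

\begin{definition}[Maximum Reweighted Spectral Gap~\cite{BDX04}]
Call a stochastic matrix $P\in\R^{V\times V}$ \emph{feasible} if $\pi(u)P(u,v)=\pi(v)P(v,u)$ for all $u,v$, and $P(u,v)=0$ whenever $u\neq v$ and $uv\notin E$. Writing $\alpha_2(P)$ for its second largest eigenvalue, set
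\[
\lambda_2^*(G):=\max_{P\text{ feasible}}\big(1-\alpha_2(P)\big).
\]
The fastest mixing time $\tau^*(G)$ is the least mixing time of a feasible $P$.
\end{definition}

Roch~\cite{Roc05} observed that a set with a light vertex boundary slows down every feasible chain.

\begin{definition}[Weighted Vertex Expansion]
Let $\partial S$ be the set of vertices outside $S\subseteq V$ that have a neighbor in $S$. Set
\[
\psi(S):=\frac{\pi(\partial S)}{\pi(S)}
\qquad\text{and}\qquad
\psi(G):=\min\Big\{1,\ \min_{0<\pi(S)\le 1/2}\psi(S)\Big\}.
\]
\end{definition}

Olesker-Taylor and Zanetti~\cite{OTZ22} proved the converse $\lambda_2^*(G)\gtrsim\psi(G)^2/\log|V|$ for uniform $\pi$. Kwok, Lau and Tung~\cite{KLT22} replaced $\log|V|$ by $\log d$, allowed arbitrary $\pi$, and showed that the factor $\log d$ is necessary. Jain, Pham and Vuong~\cite{JPV22} obtained the $\log d$ bound independently for uniform $\pi$.

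\subsection{Our Results}

We give a new proof of the theorem of Kwok, Lau and Tung, in the following explicit form. Since $\log(2d)\le 2\log d$ for $d\ge 2$, it contains their statement.

\begin{theorem}[Cheeger Inequality for Weighted Vertex Expansion]\label{thm:main}
For every $G$ and $\pi$,
\[
\frac{\psi(G)^2}{256\log(2d)}\ \le\ \lambda_2^*(G)\ \le\ 2\psi(G).
\]
Consequently, with $\pi_{\min}:=\min_v\pi(v)$,
\[
\frac{1}{\psi(G)}\ \lesssim\ \tau^*(G)\ \lesssim\ \frac{\log(2d)\cdot\log\pi_{\min}^{-1}}{\psi(G)^2}.
\]
\end{theorem}

Apart from elementary facts about eigenvalues and Gaussian variables, the bounds on $\lambda_2^*(G)$ use only the max-flow min-cut theorem and the minimax theorem. The same proof allows $d$ to be replaced by a weighted degree that can be much smaller (Remark~\ref{rem:degree}). It also gives an algorithm for finding a set of small expansion (Remark~\ref{rem:algorithm}).

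\subsection{Related Work}

{\bf Rounding the Dual Program:}
The proofs in~\cite{OTZ22,KLT22,JPV22} all begin with Roch's dual semidefinite program~\cite{Roc05}. In~\cite{KLT22}, the dual is rewritten using an orientation of the edges. It is then projected to one dimension as in Louis, Raghavendra and Vempala~\cite{LRV13}, with separate probability estimates for the objective and for the normalization. The result is truncated, rounded by thresholds to a set with a small directed boundary, and finally pruned to a set with a small vertex boundary. In~\cite{JPV22}, the projection is instead analyzed through a dimension reduction theorem for matchings.

The cleanest rounding we know is due to Lau, Tung and Wang~\cite{LTW23}. It removes the preprocessing and postprocessing of~\cite{KLT22}, but retains the dual program, the dimension reduction and the threshold analysis. Spalding-Jamieson~\cite{Spa25} refines the dimension reduction for graphs with good padded decompositions.

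{\bf Flows and Eigenvalues:}
Alon~\cite{Alo86} bounded the ordinary Laplacian eigenvalue of a vertex expander by routing a flow out of the positive support of an eigenvector. Friedman and Tillich~\cite{FT04} discuss his method for other vertex measures. Our Proposition~\ref{prop:one-set} is Alon's argument, with the flow read as a Markov chain and the calculation done by the triangle inequality.

Combining matchings or flows found along random directions is a familiar idea from~\cite{ARV09,KRV09}. Lau, Tung and Wang~\cite{LTW24} use flows and matrix multiplicative weights to construct reweightings, and recover a Cheeger-type inequality in that framework.

\subsection{Techniques}

Consider a game in which one player picks a chain, the other picks a test function $x$, and the payoff is the Rayleigh quotient.

{\bf Moving Second:}
If the chain may depend on $x$, then a single flow achieves payoff $\Omega(\psi(G)^2)$, whatever the degree.

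{\bf Moving First:}
By the minimax theorem, it suffices to find a fixed chain that does well against a given random test function $X$. Only second moments matter, so $X$ can be taken to be Gaussian. Let $W$ be the edge weights we would choose after seeing $X$, and let $Z_{uv}$ be the increment of $X$ along $uv$, scaled to variance one. We use the fixed weights
\[
w(uv)\ \propto\ \E\big[W(uv)\,Z_{uv}^2\big].
\]
Before rescaling, these have \emph{exactly} the same expected payoff as $W$. They exceed the capacity of a vertex by a factor of at most the expected maximum of $d$ squared Gaussians, which is $O(\log(2d))$.

This Gaussian maximum is also the source of the logarithm in~\cite{LRV13,KLT22}. Indeed, Proposition~\ref{prop:averaging} is the primal counterpart of the estimate for the projected objective in~\cite{KLT22}. What is new, to our knowledge, is the averaging formula and its combination with Alon's flow. From the earlier proofs we keep only minimax, the Gaussian maximum and a split at the median. The dual variables, the orientation, the anti-concentration estimate, the threshold rounding and the pruning are no longer needed.

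\section{Preliminaries}

Logarithms are natural, and $\lesssim$ hides an absolute constant. For $x:V\to\R$, let $\norm{x}^2:=\sum_v\pi(v)x(v)^2$ and $\Var_\pi(x):=\min_{m\in\R}\norm{x-m}^2$.

\subsubsection*{Reweightings}

A \emph{reweighting} is a function $w:E\to\R_{\ge0}$ such that $\sum_{u:uv\in E}w(uv)\le\pi(v)$ for every $v$. The \emph{energy} of $x$ under $w$ is
\[
\En_w(x):=\sum_{uv\in E}w(uv)\big(x(u)-x(v)\big)^2 .
\]
Feasible chains correspond to reweightings through $w(uv)=\pi(u)P(u,v)$, with the unused capacity at a vertex serving as its holding probability. The variational formula for the spectral gap therefore reads
\begin{equation}\label{eq:rayleigh}
\lambda_2^*(G)=\max_{w}\ \min_{x\text{ nonconstant}}\ \frac{\En_w(x)}{\Var_\pi(x)} .
\end{equation}

\subsubsection*{Flows and Minimax}

\begin{fact}[Weighted Hall Theorem]\label{fact:hall}
Let $S\subseteq V$ and $c>0$, and suppose that $\pi(T\cup\partial T)\ge c\,\pi(T)$ for all $T\subseteq S$. Then there is $q:V\times V\to\R_{\ge0}$, supported on pairs $(u,v)$ with $u\in S$ and either $u=v$ or $uv\in E$, such that
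\[
\sum_v q(u,v)=\pi(u)\quad\text{for } u\in S,
\qquad
\sum_u q(u,v)\le\frac{\pi(v)}{c}\quad\text{for } v\in V.
\]
\end{fact}

\begin{proof}
Take a second copy $v'$ of each $v\in V$. Join a source to each $u\in S$ with capacity $\pi(u)$, join $u$ to $v'$ with infinite capacity if $u=v$ or $uv\in E$, and join each $v'$ to a sink with capacity $\pi(v)/c$. A cut whose source side meets $S$ in $T$ has capacity at least $\pi(S\setminus T)+\pi(T\cup\partial T)/c\ge\pi(S)$. Hence there is a flow of value $\pi(S)$. Let $q(u,v)$ be its value on the arc from $u$ to $v'$.
\end{proof}

\begin{fact}[Von Neumann's Minimax Theorem]\label{fact:minimax}
If $A,B$ are nonempty compact convex subsets of Euclidean spaces and $F$ is bilinear, then $\max_{a\in A}\min_{b\in B}F(a,b)=\min_{b\in B}\max_{a\in A}F(a,b)$.
\end{fact}

\subsubsection*{Gaussian Variables}

\begin{fact}[Maximum of Squared Gaussians]\label{fact:gauss}
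If $Z_1,\dots,Z_k$, with $1\le k\le d$, are centered Gaussian variables of variance at most one, not necessarily independent, then $\E\max_i Z_i^2\le4\log(2d)$.
\end{fact}

\begin{proof}
By Jensen's inequality, $\exp\big(\frac14\E\max_iZ_i^2\big)\le\sum_i\E\,e^{Z_i^2/4}\le\sqrt2\,d$.
\end{proof}

\section{Optimal Cheeger Inequality for Vertex Expansion}

This section proves the lower bound on $\lambda_2^*(G)$ in Theorem~\ref{thm:main}. We construct a reweighting for one set in Section~\ref{sec:one-set}, show how to average reweightings in Section~\ref{sec:averaging}, and combine the two in Section~\ref{sec:proof}. We write $\psi$ for $\psi(G)$.

\subsection{Reweighting for One Set}\label{sec:one-set}

Vertex expansion lets us move the mass of a set by one step so that its density drops by a factor $1+\psi$. A function supported on the set must then change noticeably during that step.

\begin{proposition}[Reweighting for One Set]\label{prop:one-set}
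For every $S\subseteq V$ with $\pi(S)\le1/2$, there is a reweighting $w_S$ such that every $y:V\to\R$ vanishing outside $S$ satisfies
\[
\En_{w_S}(y)\ge\frac{\psi^2}{32}\,\norm{y}^2 .
\]
\end{proposition}

\begin{proof}
Every $T\subseteq S$ has $\pi(T\cup\partial T)\ge(1+\psi)\pi(T)$. Take $q$ from Fact~\ref{fact:hall} with $c=1+\psi$, and set $w_S(uv):=\frac12\big(q(u,v)+q(v,u)\big)$. The row and column of $q$ indexed by $v$ each sum to at most $\pi(v)$, so $w_S$ is a reweighting. By the triangle inequality in $\ell_2(q)$,
\begin{align*}
\sqrt{2\En_{w_S}(y)}
&=\Big(\sum_{u,v}q(u,v)\big(y(u)-y(v)\big)^2\Big)^{1/2}\\
&\ge\Big(\sum_{u,v}q(u,v)\,y(u)^2\Big)^{1/2}-\Big(\sum_{u,v}q(u,v)\,y(v)^2\Big)^{1/2}
\ \ge\ \norm{y}-\frac{\norm{y}}{\sqrt{1+\psi}} .
\end{align*}
Finally, $1-\frac{1}{\sqrt{1+\psi}}=\frac{\psi}{1+\psi+\sqrt{1+\psi}}\ge\frac{\psi}{4}$ because $\psi\le1$.
\end{proof}

\subsection{Gaussian Averaging}\label{sec:averaging}

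Against a Gaussian test function, seeing the function before choosing the reweighting gains only a logarithmic factor.

\begin{proposition}[Gaussian Averaging]\label{prop:averaging}
Let $X$ be a centered Gaussian vector in $\R^V$, and let $W$ be a random reweighting that may depend on $X$. Then there is a deterministic reweighting $w$ with
\[
\E\,\En_w(X)=\frac{\E\,\En_W(X)}{4\log(2d)} .
\]
\end{proposition}

\begin{proof}
For each edge $uv$, let $\sigma_{uv}^2:=\E\big(X(u)-X(v)\big)^2$ and write $\big(X(u)-X(v)\big)^2=\sigma_{uv}^2Z_{uv}^2$. Here $Z_{uv}$ is a standard Gaussian, except that we take $Z_{uv}=0$ if $\sigma_{uv}=0$. Put $L:=4\log(2d)$ and
\[
w(uv):=\frac1L\,\E\big[W(uv)\,Z_{uv}^2\big].
\]
This is a reweighting, since at each non-isolated vertex $v$, Fact~\ref{fact:gauss} gives
\[
\sum_{u:uv\in E}w(uv)
=\frac1L\,\E\sum_{u:uv\in E}W(uv)Z_{uv}^2
\le\frac{\pi(v)}{L}\,\E\max_{u:uv\in E}Z_{uv}^2
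\le\pi(v).
\]
Moreover,
\[
\E\,\En_w(X)=\sum_{uv\in E}w(uv)\,\sigma_{uv}^2
=\frac1L\,\E\sum_{uv\in E}W(uv)\,\sigma_{uv}^2Z_{uv}^2
=\frac1L\,\E\,\En_W(X).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of the hard direction]
Let $\mathcal C$ be the set of positive semidefinite matrices $\Sigma\in\R^{V\times V}$ with $\Sigma\pi=0$ and $\sum_v\pi(v)\Sigma(v,v)=1$. This set and the set of reweightings are compact and convex. The function
\[
F(w,\Sigma):=\sum_{uv\in E}w(uv)\big(\Sigma(u,u)-2\Sigma(u,v)+\Sigma(v,v)\big)
\]
is bilinear. If $x$ has $\pi$-mean zero and $\norm{x}=1$, then $xx^T\in\mathcal C$ and $F(w,xx^T)=\En_w(x)$. So \eqref{eq:rayleigh} and Fact~\ref{fact:minimax} give
\begin{equation}\label{eq:minimax}
\lambda_2^*(G)\ \ge\ \max_w\min_{\Sigma\in\mathcal C}F(w,\Sigma)\ =\ \min_{\Sigma\in\mathcal C}\max_wF(w,\Sigma).
\end{equation}
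Fix a minimizing $\Sigma$, and let $X$ be a centered Gaussian vector with covariance $\Sigma$. Then $X$ has $\pi$-mean zero almost surely, $\E\Var_\pi(X)=1$, and $\E\,\En_w(X)=F(w,\Sigma)\le\lambda_2^*(G)$ for every deterministic reweighting $w$.

Let $m$ be the smallest $\pi$-median of $X$. Let $Y$ be whichever of $\max\{X-m,0\}$ and $\max\{m-X,0\}$ has the larger norm, taking the first in a tie. Its support $S$ has $\pi(S)\le1/2$, and $\norm{Y}^2\ge\frac12\norm{X-m}^2\ge\frac12\Var_\pi(X)$. Also $|Y(u)-Y(v)|\le|X(u)-X(v)|$ for all $u,v$. By Proposition~\ref{prop:one-set}, the random reweighting $W:=w_S$ satisfies
\[
\En_W(X)\ \ge\ \En_W(Y)\ \ge\ \frac{\psi^2}{64}\Var_\pi(X).
\]
Taking expectations, and letting $w$ be the reweighting from Proposition~\ref{prop:averaging}, we conclude that
\[
\lambda_2^*(G)\ \ge\ \E\,\En_w(X)\ =\ \frac{\E\,\En_W(X)}{4\log(2d)}\ \ge\ \frac{\psi^2}{256\log(2d)} .\qedhere
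\]
\end{proof}

The easy direction $\lambda_2^*(G)\le2\psi$ and the mixing time bounds are standard, and their proofs are in Appendix~\ref{app:deferred}.

\section{Concluding Remarks}

The degree enters only in Proposition~\ref{prop:averaging}. The factor $\log d$ is thus the cost of choosing the chain before knowing which half of the graph it has to serve. We end with two by-products of the proof, neither of which is needed for Theorem~\ref{thm:main}.

\begin{remark}[Weighted Degree]\label{rem:degree}
Let $d_\pi:=\max_v\sum_{u:uv\in E}\min\{1,\pi(u)/\pi(v)\}\le d$. Then $\log(2d)$ can be replaced by $\log(1+\sqrt2\,d_\pi)$ in Theorem~\ref{thm:main}. To see this, fix $v$ in the proof of Proposition~\ref{prop:averaging}. The numbers $p_u:=W(uv)/\pi(v)$ sum to at most one and satisfy $p_u\le\min\{1,\pi(u)/\pi(v)\}$. Jensen's inequality then gives
\[
\exp\Big(\frac14\,\E\sum_up_uZ_{uv}^2\Big)\le1+\E\sum_up_u\,e^{Z_{uv}^2/4}\le1+\sqrt2\,d_\pi ,
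\]
so $L=4\log(1+\sqrt2\,d_\pi)$ suffices. For example, a star with half of its mass on the center has $d_\pi=1$, however many leaves it has.
\end{remark}

\begin{remark}[Finding a Set]\label{rem:algorithm}
Proposition~\ref{prop:one-set} uses only subsets of $S$, so it holds with $\psi_S:=\min\{1,\min_{\emptyset\ne T\subseteq S}\psi(T)\}$ in place of $\psi$. The random set $S$ of Section~\ref{sec:proof} therefore satisfies
\[
\E\big[\psi_S^2\Var_\pi(X)\big]\le256\log(2d)\,\lambda_2^*(G).
\]
Let $A$ be the event that $\psi_S^2\le512\log(2d)\,\lambda_2^*(G)$. Then $\E[\mathbf 1_A\Var_\pi(X)]\ge1/2$. Since $\E\,X(v)^4=3\Sigma(v,v)^2$, Minkowski's inequality gives $\E[\Var_\pi(X)^2]\le3$. Hence $\Pr[A]\ge1/12$ by Cauchy--Schwarz.

A minimizing $\Sigma$ in~\eqref{eq:minimax} is the solution of a semidefinite program. Given $S$, a binary search on $c$ in the network of Fact~\ref{fact:hall} computes $\psi_S$, together with a set attaining it when $\psi_S<1$. Searching inside a set by minimum cuts in this way is in the spirit of Lang and Rao~\cite{LR04}.
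\end{remark}

\appendix
\section{Deferred Proofs}\label{app:deferred}

\begin{proof}[Proof of the easy direction]
If $\psi=1$, the bound follows from $\alpha_2(P)\ge-1$. Otherwise, take $S$ with $0<\pi(S)\le1/2$ and $\psi(S)=\psi$. Every edge leaving $S$ has an endpoint in $\partial S$, so $\En_w(\mathbf 1_S)\le\pi(\partial S)$ for every reweighting $w$. Since $\Var_\pi(\mathbf 1_S)=\pi(S)(1-\pi(S))\ge\pi(S)/2$, equation~\eqref{eq:rayleigh} gives $\lambda_2^*(G)\le2\psi$.
\end{proof}

\begin{proof}[Proof of the mixing time bounds]
If $\psi=0$, then $G$ is disconnected and all three quantities are infinite, so assume $\psi>0$. Let $\tau(P)$ be the first time at which the chain is within total variation distance $1/4$ of $\pi$ from every starting vertex. Suppose $P$ is reversible, irreducible and aperiodic, and let $1-\gamma$ be the largest absolute value of an eigenvalue other than $1$. By~\cite[Theorems 12.4 and 12.5]{LP17},
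\[
\Big(\frac1\gamma-1\Big)\log2\ \le\ \tau(P)\ \le\ \Big\lceil\frac1\gamma\log\frac4{\pi_{\min}}\Big\rceil .
\]
A feasible $P$ with finite $\tau(P)$ is irreducible and aperiodic, and has $\gamma\le1-\alpha_2(P)\le2\psi$. It also has $\tau(P)\ge1$, because $\pi_{\min}\le1/2$. Thus $\frac1{2\psi}\le1+\tau(P)/\log2\le3\tau(P)$, which is the lower bound.

For the upper bound, let $P$ attain $\lambda_2^*(G)$. The lazy chain $(I+P)/2$ is feasible and has nonnegative eigenvalues, so its absolute gap is $\gamma=\lambda_2^*(G)/2\ge\psi^2/(512\log(2d))$. The displayed upper bound on the mixing time completes the proof.
\end{proof}

\end{document}
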